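\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\SL}{\mathrm{SL}(3,\C)}
\newcommand{\aq}{/\!\!/}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ab}{\mathbf{A}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\cb}{\mathbf{C}}
\newcommand{\mb}{\mathbf{M}}
\newcommand{\ub}{\mathbf{U}}
\newcommand{\xb}{\mathbf{X}}
\newcommand{\yb}{\mathbf{Y}}
\newcommand{\zb}{\mathbf{Z}}
\newcommand{\xt}{\mathtt{x}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ti}[1]{t_{(#1)}}
\newcommand{\dd}[2]{\frac{\partial}{\partial \ti{#1}}\wedge\frac{\partial}{\partial \ti{#2}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
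\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{commnt}[theorem]{Comment}

\title[Poisson Brackets from a Cut Surface]{Poisson Brackets on Character Varieties from a Surface Cut Open to a Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D30; Secondary 14M35}

\begin{document}

\begin{abstract}
Lawton proved that Goldman's intersection formula defines a Poisson bracket on the $\mathrm{SL}(m,\C)$-character variety of a surface with boundary, and computed this bracket for $m=3$ on the three-holed sphere and the one-holed torus. We give a short elementary proof of all three results. It rests on the fact that the intersection number of two arcs in a disk is determined by the order of their ends. Both examples follow from one two-term formula, and the torus brackets are obtained all at once in closed form.
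\end{abstract}

\maketitle

\section{Introduction}

The coordinate ring of the $\mathrm{SL}(m,\C)$-character variety of an oriented surface is generated by the traces of closed curves. For a closed surface, Goldman \cite{G} expressed the Poisson bracket of two traces as a sum over the intersections of the two curves. Lawton \cite{L2} proved that the same sum defines a Poisson bracket when the surface has boundary, and determined it explicitly for $m=3$ and $\chi=-1$. The difficulty in the first statement is that traces satisfy many polynomial relations, and the sum has to respect all of them.

Several proofs are known. Lawton's uses the foliation by boundary values, the symplectic form of Guruprasad, Huebschmann, Jeffrey and Weinstein \cite{GHJW}, and Poincar\'e duality with local coefficients. The short construction of Biswas and Jeffrey \cite{BJ} also takes the symplectic leaves as known. Fock and Rosly \cite{FR} wrote down a Poisson bi-vector using an $r$-matrix, and identified it by comparison with the space of smooth connections. Finite-dimensional proofs of the intersection formula, in more general settings, were given by Massuyeau and Turaev \cite{MT} with double brackets, by Nie \cite{N} and Li-Bland and \v{S}evera \cite{LS} with quasi-Poisson manifolds, and by Korinman \cite{K} with decompositions into triangles. Nie, for example, proves invariance under elementary homotopies and then reduces to special cases by factoring the curves and splitting the surface. Recently Bobrova and Rogozinnikov \cite{BR} have computed examples for $\mathrm{GL}(2,\C)$ with double brackets.

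The proof below needs no cohomology, symplectic form, $r$-matrix, quasi-Poisson structure or double bracket. It does not assume that Goldman's sum is homotopy invariant, and it checks no moves. We cut the surface open to a disk and evaluate the sum on the curves as they lie. After one cancellation it becomes a bilinear expression in the first derivatives of the two traces. Homotopy invariance, compatibility with all trace relations, and the Leibniz rule follow together. The same expression replaces the curve diagrams of \cite{L2} in the examples.

The ingredients have precedents. The bilinear expression is the one-vertex bi-vector of \cite{FR}, without the term that vanishes on invariants. The cancellation that gives the Jacobi identity is Goldman's \cite[\S5]{G}. The intersection number of chords in terms of their ends is classical, and underlies Labourie's swapping algebra \cite{La}. Closest in method are the computations of Goldman's Lie bracket of free loops from crossings with a system of arcs, by Chas \cite{C}, Turaev \cite{T} and Yamamoto \cite{Y}. Our contribution is the direct proof of Lemma \ref{key} and its use in rank two.

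Section \ref{repchar} sets up the cut surface and the derivatives of traces. Section \ref{poissform} proves the bracket formula for every $m$ and every surface with boundary. Section \ref{ranktwo} specializes to $\chi=-1$, and Sections \ref{threehole} and \ref{onehole} derive Lawton's two bi-vectors. We quote two results of invariant theory, both already needed to state the theorems: traces generate the coordinate ring \cite{P}, and the presentation of this ring for two $3\times3$ matrices \cite{L1}. Neither concerns Poisson structures.

In particular, let $\xb,\yb$ be the holonomies of the standard generators of the one-holed torus. For $v=(a,b)\in\{0,\pm1\}^2$ put $\mb_v=\frac12(\xb^a\yb^b+\yb^b\xb^a)$ and $t_v=\tr\mb_v$. The twenty-four non-zero brackets listed in \cite{L2} are the case $m=3$ of
$$\{t_v,t_w\}=\det(v,w)\Big(\tr(\mb_v\mb_w)-\frac1m\,t_vt_w\Big).$$

\section{Representation \& Character Varieties of a Cut Surface}\label{repchar}

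\subsection{Definitions}
Let $\Sigma$ be a compact, connected, oriented surface with non-empty boundary. Let $\G=\mathrm{SL}(m,\C)$, with Lie algebra $\g$. Put $\R=\mathrm{Hom}(\pi_1(\Sigma),\G)$ and $\X=\R\aq\G$, so that $\C[\X]=\C[\R]^\G$.

A \emph{curve} is an oriented, closed, piecewise smoothly immersed curve in the interior of $\Sigma$ with finitely many self-intersections. Its trace function is $f_\alpha(\rho)=\tr\rho(\alpha)$. By Procesi's theorem \cite{P}, the conjugation invariants of tuples of complex matrices are generated by traces of words. Since $\G$ is reductive, it follows that the $f_\alpha$ generate $\C[\X]$.

Write $\ab^\circ=\ab-\frac1m\tr(\ab)\id$ for the traceless part of a matrix. Then
\begin{equation}\label{traceless}
\tr(\ab^\circ\bb^\circ)=\tr(\ab\bb^\circ)=\tr(\ab\bb)-\tfrac1m\tr(\ab)\tr(\bb).
\end{equation}

\subsection{Sides and Strands}
The surface is a disk with $r=1-\chi(\Sigma)$ bands attached. Cutting across each band leaves a disk $D$, whose boundary contains two copies of each cut. We call these $2r$ disjoint intervals \emph{sides}. Order the points of $\partial D$ counterclockwise, starting from a point outside the sides, and number the sides $1,\dots,2r$ in this order. Let $\bar\jmath$ be the side glued to side $j$. Because $\Sigma$ is oriented, \emph{the gluing reverses the order of points}.

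Take the base point inside $D$. A path whose ends are off the cuts can be closed up through $D$, and so has a well-defined holonomy. Let $\zb_j$ be the holonomy of the loop that leaves $D$ through side $j$ and returns through side $\bar\jmath$. Then $\zb_{\bar\jmath}=\zb_j^{-1}$, and choosing one side from each pair identifies $\R$ with $\G^{\times r}$.

A curve $\alpha$ transverse to the cuts is divided by them into arcs in $D$, its \emph{strands}. If $\alpha$ leaves $D$ successively through the sides $j_1,\dots,j_l$, then its $i$th strand runs from side $\bar\jmath_{i-1}$ to side $j_i$, with indices modulo $l$. The holonomy of $\alpha$ based on this strand is the rotated word
$$\ab_i=\zb_{j_i}\cdots\zb_{j_l}\zb_{j_1}\cdots\zb_{j_{i-1}}.$$

\subsection{Gradients}
For $f\in\C[\R]$ define the regular map $\nabla_jf:\R\to\g$ as follows. For $\xi\in\g$, the number $\tr(\xi\,\nabla_jf)$ is the derivative of $f$ at $\tau=0$ along
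$$\zb_j\mapsto e^{\tau\xi}\zb_j,\qquad \zb_{\bar\jmath}\mapsto\zb_{\bar\jmath}\,e^{-\tau\xi},$$
the other matrices being fixed. Each $\nabla_j$ satisfies the Leibniz rule. The sum over $j$ of these infinitesimal motions is conjugation by $\xi$, so
\begin{equation}\label{sumzero}
\sum_j\nabla_jf=0\qquad\text{for }f\in\C[\X].
\end{equation}
Differentiating $f_\alpha=\tr(\zb_{j_1}\cdots\zb_{j_l})$ one letter at a time gives
\begin{equation}\label{grad}
\nabla_jf_\alpha=\sum_{i\,:\,j_i=j}\ab_i^\circ\;-\sum_{i\,:\,\bar\jmath_{i-1}=j}\ab_i^\circ .
\end{equation}
The first sum is over the strands finishing on side $j$, that is, the rotations with first letter $\zb_j$. The second is over the strands starting on side $j$, that is, the rotations with last letter $\zb_j^{-1}$.

\section{Goldman's Bracket Formula}\label{poissform}

Two curves $\alpha,\beta$ are in \emph{generic position} if they meet in finitely many points, through each of which both pass once, smoothly and transversely. For $p\in\alpha\cap\beta$, let $\epsilon(p,\alpha,\beta)=\pm1$ be the sign of the intersection, and let $\alpha_p$ be $\alpha$ based at $p$.

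\begin{theorem}[Lawton]\label{main}
There is a unique Poisson bracket on $\C[\X]$ such that, for all curves $\alpha,\beta$ in generic position,
\begin{equation}\label{goldman}
\{f_\alpha,f_\beta\}=\sum_{p\in\alpha\cap\beta}\epsilon(p,\alpha,\beta)\Big(f_{\alpha_p\beta_p}-\frac1m f_\alpha f_\beta\Big).
\end{equation}
\end{theorem}

\subsection{Proof of the Bracket Formula}
Moving all curves by the same isotopy of $\Sigma$ changes no term of \eqref{goldman}. We may therefore assume that the curves under discussion are transverse to the cuts, and have no corner, intersection or self-intersection on them. Let $\ab_p,\bb_p$ be the holonomies of $\alpha_p,\beta_p$. By \eqref{traceless},
\begin{equation}\label{term}
f_{\alpha_p\beta_p}-\tfrac1mf_\alpha f_\beta=\tr(\ab_p^\circ\bb_p^\circ).
\end{equation}
For $f,g\in\C[\R]$ \emph{define}
\begin{equation}\label{def}
\{f,g\}=\frac12\sum_{j,k=1}^{2r}\sgn(k-j)\,\tr(\nabla_jf\,\nabla_kg),
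\end{equation}
where $\sgn(0)=0$.

\begin{lemma}\label{key}
If $\alpha,\beta$ are in generic position, the operation \eqref{def} satisfies
$$\{f_\alpha,f_\beta\}=\sum_{p\in\alpha\cap\beta}\epsilon(p,\alpha,\beta)\tr(\ab_p^\circ\bb_p^\circ).$$
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{main}]
The operation \eqref{def} is skew-symmetric and is a derivation in each argument. By Lemma \ref{key} and \eqref{term} it satisfies \eqref{goldman}. Since the $f_\alpha$ generate $\C[\X]$, it preserves $\C[\X]$ and is the only biderivation of $\C[\X]$ satisfying \eqref{goldman}.

For any skew-symmetric biderivation, the cyclic sum of $\{\{f,g\},h\}$ is a derivation in each argument. So it is enough to prove the Jacobi identity for $f_\alpha,f_\beta,f_\gamma$, where the curves are pairwise in generic position and no point lies on all three. Write $\bb_{pq}$ for the holonomy along $\beta$ from $p$ to $q$, and $\cb_q$ for that of $\gamma_q$. Put
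$$S(\alpha,\beta,\gamma)=\sum_{p\in\alpha\cap\beta}\ \sum_{q\in\beta\cap\gamma}
\epsilon(p,\alpha,\beta)\,\epsilon(q,\beta,\gamma)\,\tr(\ab_p^\circ\,\bb_{pq}\,\cb_q^\circ\,\bb_{qp}).$$
Exchanging $\alpha$ and $\gamma$ reverses both signs and rotates the product inside the trace. Hence $S(\alpha,\beta,\gamma)=S(\gamma,\beta,\alpha)$.

Now bracket the left side of \eqref{term} with $f_\gamma$, using the Leibniz rule and Lemma \ref{key}. The curve $\alpha_p\beta_p$ meets $\gamma$ exactly where $\alpha$ or $\beta$ does, with the same signs. A point $q\in\beta\cap\gamma$ contributes $\epsilon(q,\beta,\gamma)$ times
$$\tr(\bb_{qp}\ab_p\bb_{pq}\cb_q^\circ)-\tfrac1m\tr(\ab_p)\tr(\bb_{qp}\bb_{pq}\cb_q^\circ)
=\tr(\ab_p^\circ\,\bb_{pq}\,\cb_q^\circ\,\bb_{qp}).$$
A point of $\alpha\cap\gamma$ contributes likewise, with $\alpha$ and $\beta$ exchanged. Multiplying by $\epsilon(p,\alpha,\beta)=-\epsilon(p,\beta,\alpha)$ and summing, we get
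$$\{\{f_\alpha,f_\beta\},f_\gamma\}=S(\alpha,\beta,\gamma)-S(\beta,\alpha,\gamma)=S(\alpha,\beta,\gamma)-S(\gamma,\alpha,\beta).$$
The cyclic sum of the last expression is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
If either curve misses the cuts, its holonomy is $\id$ and both sides vanish. So assume that both curves meet the cuts.

For distinct $x,y\in\partial D$, put $\sigma(x,y)=\frac12$ if $x<y$ and $\sigma(x,y)=-\frac12$ if $x>y$. Let $a$ be a strand of $\alpha$ running from $a^-$ to $a^+$, and $b$ a strand of $\beta$ running from $b^-$ to $b^+$. Their algebraic intersection number in the disk is
\begin{equation}\label{chords}
a\cdot b=\sigma(a^+,b^+)-\sigma(a^+,b^-)-\sigma(a^-,b^+)+\sigma(a^-,b^-).
\end{equation}
Indeed, we may compute it for straight chords of a round disk. Reversing $b$ negates both sides, so let $b^-<b^+$. Then $\sigma(x,b^+)-\sigma(x,b^-)$ is $1$ when $b^-<x<b^+$, that is, when $x$ lies to the right of $b$, and is $0$ otherwise. A positive crossing is one in which $a$ passes from the left of $b$ to its right. This proves \eqref{chords}.

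If $\ab$ is the holonomy of $\alpha$ based on the strand $a$, give the ends of $a$ the weights $F(a^\pm)=\pm\ab^\circ$. Give the ends of the strands of $\beta$ weights $G(b^\pm)$ in the same way. Multiply \eqref{chords} by $\tr\big(F(a^+)G(b^+)\big)$ and sum over all $a$ and $b$:
\begin{equation}\label{ends}
\sum_{p\in\alpha\cap\beta}\epsilon(p,\alpha,\beta)\tr(\ab_p^\circ\bb_p^\circ)=\sum_{x,y}\sigma(x,y)\tr\big(F(x)G(y)\big).
\end{equation}
Here $x$ and $y$ run over all ends of strands of $\alpha$ and of $\beta$, respectively.

Suppose $x$ and $y$ lie on the same side $j$, and let $\bar x,\bar y$ be the ends glued to them on side $\bar\jmath$. At a cut one strand finishes, the next one starts, and the word rotates by one letter. In either direction of crossing this gives
$$F(\bar x)=-\zb_j^{-1}F(x)\zb_j,\qquad G(\bar y)=-\zb_j^{-1}G(y)\zb_j.$$
So $(x,y)$ and $(\bar x,\bar y)$ have the same trace in \eqref{ends}. The gluing reverses order, so $\sigma(\bar x,\bar y)=-\sigma(x,y)$ and the two terms cancel.

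In each remaining term $x$ and $y$ lie on different sides $j$ and $k$, and $\sigma(x,y)=\frac12\sgn(k-j)$. By \eqref{grad}, the weights $F(x)$ on side $j$ add up to $\nabla_jf_\alpha$, and the weights $G(y)$ on side $k$ add up to $\nabla_kf_\beta$. Thus the right side of \eqref{ends} is $\{f_\alpha,f_\beta\}$.
\end{proof}

\begin{commnt}\label{casimir}
By \eqref{goldman}, the bracket on $\C[\X]$ does not depend on the cuts, and it changes sign with the orientation. A curve parallel to the boundary, in either direction, can be pushed off any other curve, so its trace is a Casimir. Such a curve, run in the positive direction, leaves $D$ through side $j$, re-enters through $\bar\jmath$, and next leaves through $\bar\jmath+1$. The boundary words are therefore given by the cycles of $j\mapsto\bar\jmath+1$ modulo $2r$.
\end{commnt}

\begin{commnt}
Although we shall not use it, Goldman's duality argument shows that this is the bracket of the form $\omega$ of \cite{GHJW}. At an irreducible $\rho$, a tangent vector is the class of a closed $\g_{\mathrm{Ad}\rho}$-valued $1$-form $u$, and $df_\alpha(u)=\int_\alpha\tr(\ab^\circ u)$, where $\ab^\circ$ is the flat section $p\mapsto\ab_p^\circ$ along $\alpha$. On forms vanishing near $\partial\Sigma$ we have $\omega(u,u')=\int_\Sigma\tr(u\wedge u')$. Thicken a smooth $\alpha$ to a thin immersed annulus with oriented coordinates $(\theta,y)$, where $\theta$ runs along $\alpha$. Let $h_\alpha$ be the push-forward of $\ab^\circ\varphi(y)\,dy$, for a bump function $\varphi$ of integral $1$. Fubini's theorem gives $\omega(u,h_\alpha)=df_\alpha(u)$, so $h_\alpha$ is the Hamiltonian vector of $f_\alpha$. Then $\omega(h_\alpha,h_\beta)=\int_\beta\tr(\bb^\circ h_\alpha)$, which is the sum in Lemma \ref{key}.
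\end{commnt}

\section{Structure of $\C[\G^{\times2}\aq\G]$}\label{ranktwo}

From now on $r=2$. Let $\xt_1,\xt_2$ be free generators of $\pi_1(\Sigma)$, with holonomies $\xb,\yb$.

\subsection{The Bracket on Four Sides}
Put $\nabla'=\frac12(\nabla_1-\nabla_3)$ and $\nabla''=\frac12(\nabla_2-\nabla_4)$.

\begin{lemma}\label{foursides}
However the four sides are paired, for all $f,g\in\C[\X]$
$$\{f,g\}=\tr\big(\nabla'f\,\nabla''g-\nabla''f\,\nabla'g\big).$$
\end{lemma}

\begin{proof}
By \eqref{sumzero} we may subtract $\frac14(k-j)$ from the coefficient $\frac12\sgn(k-j)$ in \eqref{def}. The new coefficient is $\pm\frac14$ when $k\equiv j\pm1\pmod 4$, and $0$ otherwise. These are the coefficients of the stated expression.
\end{proof}

Sums over cyclically adjacent arcs, like this one, also occur in Turaev's formula for the bracket of loops \cite{T}.

\subsection{Generators and Relation}
For non-zero $v=(a,b)\in\{0,\pm1\}^2$ let $t_v=\tr(\xb^a\yb^b)$. In Lawton's notation,
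$$\ti{\pm1}=t_{\pm(1,0)},\quad\ti{\pm2}=t_{\pm(0,1)},\quad\ti{\pm3}=t_{\pm(1,1)},\quad\ti{\pm4}=t_{\pm(1,-1)},$$
$$\ti5=\tr(\xb\yb\xb^{-1}\yb^{-1}),\qquad\ti{-5}=\tr(\yb\xb\yb^{-1}\xb^{-1}).$$
For $m=3$ the following presentation is proved in \cite{L1}. The eight $t_v$ generate a polynomial ring $R$, the functions $P=\ti5+\ti{-5}$ and $Q=\ti5\ti{-5}$ belong to $R$, and
\begin{equation}\label{presentation}
\C[\X]=R[\ti5]/(H),\qquad H=\ti5^2-P\ti5+Q.
\end{equation}
The expansions of $P$ and $Q$ will not be needed.

\subsection{Outer Automorphisms}
Let $\ft$ exchange $\xt_1$ and $\xt_2$, let $\ii_k$ invert $\xt_k$ and fix the other generator, and let $\ii=\ii_1\ii_2$. They generate a dihedral group $\mathfrak D$ of order $8$. It acts on $\C[\X]$ by substitution and on the vectors $v$ by signed permutation matrices, and $\fd(t_v)=t_{\fd v}$. Each of $\ft,\ii_1,\ii_2$ has determinant $-1$ and exchanges $\ti5$ with $\ti{-5}$.

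We write $\fa_{i,j}=\{\ti i,\ti j\}$. The Poisson bi-vector is the sum of the terms $\fa_{i,j}\dd ij$ over unordered pairs of the nine generators in \eqref{presentation}. An automorphism acts on such a term through its coefficient and its two variables.

\section{Poisson Structure of a Trinion}\label{threehole}

Glue side $1$ to side $2$ and side $3$ to side $4$, and set
$$(\zb_1,\zb_2,\zb_3,\zb_4)=(\xb,\xb^{-1},\yb,\yb^{-1}).$$
The boundary words are $\xb^{-1}$, $\yb^{-1}$ and $\xb\yb$, so this is the three-holed sphere with its standard generators. Here and in Section \ref{onehole}, the orientation is the one that gives the signs of \cite{L2}.

\begin{theorem}[Lawton]\label{trinion}
For the three-holed sphere and $m=3$, the functions $\ti{\pm1},\ti{\pm2},\ti{\pm3}$ are Casimirs, and the other brackets of generators are
\begin{align*}
\fa_{4,-4}&=P-2\ti5,\\
\fa_{\pm4,5}&=\frac{\ti5\{\ti{\pm4},P\}-\{\ti{\pm4},Q\}}{\{\ti{-4},\ti4\}}=\pm\frac{\partial(Q-\ti5P)}{\partial\ti{\mp4}}.
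\end{align*}
\end{theorem}

The automorphism $\ii$ exchanges $\ti4$ with $\ti{-4}$ and fixes $\ti{\pm5}$, hence also $P$ and $Q$. So the theorem has the following consequence.

\begin{corollary}
We have $\fa_{-4,5}=-\ii(\fa_{4,5})$, and the bi-vector of the three-holed sphere is
$$(P-2\ti5)\dd4{-4}+(1-\ii)\left(\frac{\partial(Q-\ti5P)}{\partial\ti{-4}}\,\dd45\right).$$
\end{corollary}

\begin{proof}[Proof of Theorem \ref{trinion}]
Comment \ref{casimir} gives the Casimirs. By \eqref{grad},
\begin{align*}
\nabla_1\ti4&=-\nabla_3\ti4=(\xb\yb^{-1})^\circ,&\nabla_2\ti4&=-\nabla_4\ti4=-(\yb^{-1}\xb)^\circ,\\
\nabla_1\ti{-4}&=-\nabla_3\ti{-4}=-(\yb\xb^{-1})^\circ,&\nabla_2\ti{-4}&=-\nabla_4\ti{-4}=(\xb^{-1}\yb)^\circ.
\end{align*}
Insert these in Lemma \ref{foursides}. The two terms $\frac13\ti4\ti{-4}$ cancel, leaving
$$\fa_{4,-4}=\tr(\xb\yb^{-1}\xb^{-1}\yb)-\tr(\yb^{-1}\xb\yb\xb^{-1})=\ti{-5}-\ti5=P-2\ti5.$$
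As in \cite{L2}, we finish by applying the derivation $\{\ti{\pm4},\cdot\}$ to the relation $H=0$:
\begin{align*}
(P-2\ti5)\,\fa_{\pm4,5}&=\{\ti{\pm4},Q\}-\ti5\{\ti{\pm4},P\}\\
&=\pm(P-2\ti5)\,\frac{\partial(Q-\ti5P)}{\partial\ti{\mp4}}.
\end{align*}
The second equality is the chain rule, since this derivation kills every generator of $R$ except $\ti{\mp4}$. The ring $\C[\X]\subset\C[\G^{\times2}]$ is a domain, and $P-2\ti5\neq0$ by \eqref{presentation}. Dividing by it gives both expressions for $\fa_{\pm4,5}$.
\end{proof}

\section{Poisson Structure on a One-Holed Torus}\label{onehole}

Now glue opposite sides, and set
$$(\zb_1,\zb_2,\zb_3,\zb_4)=(\xb,\yb,\xb^{-1},\yb^{-1}).$$
This is the one-holed torus. Its boundary word is $\xb\yb^{-1}\xb^{-1}\yb$, so $\ti{\pm5}$ are Casimirs. For $v=(a,b)$ recall that $\mb_v=\frac12(\xb^a\yb^b+\yb^b\xb^a)$.

\begin{prop}\label{closed}
For every $m$ and all non-zero $v,w\in\{0,\pm1\}^2$,
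$$\{t_v,t_w\}=\det(v,w)\Big(\tr(\mb_v\mb_w)-\frac1m\,t_vt_w\Big).$$
\end{prop}

\begin{proof}
By \eqref{grad}, the pair $(\nabla_1t_v,\nabla_3t_v)$ equals $\big((\xb\yb^b)^\circ,-(\yb^b\xb)^\circ\big)$ if $a=1$, equals $\big(-(\yb^b\xb^{-1})^\circ,(\xb^{-1}\yb^b)^\circ\big)$ if $a=-1$, and vanishes if $a=0$. Thus $\nabla't_v=a\,\mb_v^\circ$. Exchanging the two letters gives $\nabla''t_v=b\,\mb_v^\circ$. Now apply Lemma \ref{foursides} and \eqref{traceless}.
\end{proof}

Substitution by $\fd\in\mathfrak D$ takes $\mb_v$ to $\mb_{\fd v}$, so the proposition gives
\begin{equation}\label{sym}
\{t_{\fd v},t_{\fd w}\}=\det(\fd)\,\fd\big(\{t_v,t_w\}\big).
\end{equation}

Let $m=3$. It remains only to rewrite Proposition \ref{closed} in the generators. The bracket vanishes when $w=\pm v$. The other unordered pairs $\{v,w\}$ fall into four classes, on each of which the indicated subgroup of $\mathfrak D$ acts simply transitively.
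\begin{center}
\begin{tabular}{lll}
class & representative & subgroup\\ \hline
perpendicular axis vectors & $\ti1,\ti2$ & $\{1,\ii,\ii_1,\ii_2\}$\\
perpendicular diagonal vectors & $\ti3,\ti4$ & $\{1,\ii,\ft,\ii\ft\}$\\
angle $\pi/4$ & $\ti1,\ti3$ & $\mathfrak D$\\
angle $3\pi/4$ & $\ti1,\ti{-3}$ & $\mathfrak D$
\end{tabular}
\end{center}
The sums $\sum\det(\fd)\,\fd$ over the first two subgroups are
$$\Sigma_1=1+\ii-\ii_1-\ii_2,\qquad\Sigma_2=1+\ii-\ft-\ii\ft.$$
These two subgroups meet in $\{1,\ii\}$, so the sum over $\mathfrak D$ is $\frac12\Sigma_1\Sigma_2$. By \eqref{sym}, each class contributes to the bi-vector the corresponding sum applied to the term of its representative.

On the four representatives, Proposition \ref{closed} reads
\begin{align*}
\fa_{1,2}&=\ti3-\tfrac13\ti1\ti2,&\fa_{1,3}&=\tr(\xb^2\yb)-\tfrac13\ti1\ti3,\\
\fa_{1,-3}&=-\ti{-2}+\tfrac13\ti1\ti{-3},&\fa_{3,4}&=-\tr(\xb^2)-\tr(\xb\yb\xb\yb^{-1})+\tfrac23\ti3\ti4.
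\end{align*}
The Cayley--Hamilton theorem for $\ub\in\SL$ says $\ub^2=\tr(\ub)\ub-\tr(\ub^{-1})\id+\ub^{-1}$. Taking $\ub=\xb$ gives
$$\tr(\xb^2)=\ti1^2-2\ti{-1},\qquad\tr(\xb^2\yb)=\ti1\ti3-\ti{-1}\ti2+\ti{-4}.$$
Taking $\ub=\yb^{-1}$ gives $\tr(\yb^{-2})=\ti{-2}^2-2\ti2$ and, applying the identity twice,
$$\yb^{-3}=(\ti{-2}^2-\ti2)\yb^{-1}+(1-\ti2\ti{-2})\id+\ti{-2}\yb.$$
Finally, take $\ub=\xb\yb$ and multiply on the right by $\yb^{-2}$:
\begin{align*}
\tr(\xb\yb\xb\yb^{-1})&=\ti3\ti4-\ti{-3}\tr(\yb^{-2})+\tr(\xb^{-1}\yb^{-3})\\
&=\ti3\ti4+\ti2\ti{-3}+\ti{-1}-\ti{-1}\ti2\ti{-2}+\ti{-2}\ti{-4}.
\end{align*}
Substituting these values completes the proof of the last theorem.

\begin{theorem}[Lawton]
For $m=3$, the bi-vector of the one-holed torus is
\begin{align*}
&\Sigma_1\left(\fa_{1,2}\dd12\right)+\Sigma_2\left(\fa_{3,4}\dd34\right)\\
&\qquad+\frac12\Sigma_1\Sigma_2\left(\fa_{1,3}\dd13+\fa_{1,-3}\dd1{-3}\right),
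\end{align*}
with coefficients
\begin{align*}
\fa_{1,2}&=\ti3-\tfrac13\ti1\ti2,\\
\fa_{1,3}&=\tfrac23\ti1\ti3-\ti{-1}\ti2+\ti{-4},\\
\fa_{1,-3}&=-\ti{-2}+\tfrac13\ti1\ti{-3},\\
\fa_{3,4}&=-\ti1^2+\ti{-1}-\ti{-4}\ti{-2}-\ti2\ti{-3}+\ti{-1}\ti2\ti{-2}-\tfrac13\ti3\ti4.
\end{align*}
\end{theorem}

\begin{commnt}
When $\xb$ and $\yb$ commute, $\mb_v\mb_w$ is the holonomy of the class $v+w$. Proposition \ref{closed} then reduces to the familiar formula for the closed torus; see \cite[\S5]{S}.
\end{commnt}

\end{document}
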